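\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title[Diagonal curvature tensors and Betti numbers]{Diagonal curvature tensors and the curvature operator of the second kind}
\author{Claude}
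\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Nienhaus-Petersen-Wink: a compact Riemannian $n$-manifold whose curvature operator of the second kind is $\frac{n+2}{2}$-nonnegative is flat or a rational homology sphere. We split the curvature tensor into diagonal curvature tensors, one for each eigenvalue of the operator. This reduces the theorem to the Cauchy-Schwarz inequality.

The same argument gives their theorems on Einstein manifolds and on the $p$-th Betti number, the latter with a better constant for $p<\frac{n}{2}$.
\end{abstract}

\maketitle

\section*{Introduction}

Positive curvature leaves little room for cohomology, and the Bochner technique is the most direct way to see this. D. Meyer \cite{Meyer} used it to show that a positive curvature operator forces the intermediate Betti numbers of a compact manifold to vanish. Petersen-Wink \cite{PW} found that it suffices to control a sum of the lowest eigenvalues.

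This note concerns the {\em curvature operator of the second kind}. This is the self-adjoint operator $\mathcal{R}$ on the space $S_0^2(TM)$ of trace-free symmetric $(0,2)$-tensors given by
\begin{align*}
g(\mathcal{R}(A),B)=\sum_{i,j,k,l} R_{iklj}A_{kl}B_{ij}.
\end{align*}
We denote its eigenvalues by $\lambda_1\leq\ldots\leq\lambda_N$, where $N=\frac{1}{2}(n-1)(n+2)$, and put $\lambda_{N+1}=\lambda_N$.

\begin{definition*}
For a real number $1\leq k\leq N$ let
$\sigma_k=\lambda_1+\ldots+\lambda_{\floor{k}}+(k-\floor{k})\lambda_{\floor{k}+1}$.
We call $\mathcal{R}$ $k$-nonnegative if $\sigma_k\geq0$ at every point, and $k$-positive if $\sigma_k>0$ at every point.
\end{definition*}

The average $\sigma_k/k$ is nondecreasing in $k$, so a larger $k$ means a weaker assumption. All manifolds below are connected, without boundary and of dimension $n\geq2$. By a rational homology sphere we mean a compact manifold with $b_p=0$ for $0<p<n$.

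Ogiue-Tachibana \cite{OT} obtained the analog of Meyer's theorem for $\mathcal{R}$. By way of the Ricci flow, compact manifolds are known to be diffeomorphic to spherical space forms if $\mathcal{R}$ is $2$-positive (Cao-Gursky-Tran \cite{CGT}), $3$-positive (X. Li \cite{LiNonneg}) or $\frac{10}{3}$-positive (Cheng-Wang \cite{CW}). In the main theorem of Nienhaus-Petersen-Wink \cite{NPW}, the number of eigenvalues grows with the dimension. Our purpose is to give a simple proof of it.

\begin{maintheorem}[Nienhaus-Petersen-Wink]
\label{ThmSphere}
A compact Riemannian $n$-manifold for which $\mathcal{R}$ is $\frac{n+2}{2}$-nonnegative is flat or a rational homology sphere.
\end{maintheorem}

The proof also covers the other two vanishing theorems of \cite{NPW}.

\begin{maintheorem}[Nienhaus-Petersen-Wink]
\label{ThmEinstein}
Suppose that $(M^n,g)$ is compact and Einstein, and set $k_E=\frac{3n}{2}\frac{n+2}{n+4}$.
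\begin{enumerate}
\item If $\mathcal{R}$ is $k_E$-positive, then $M$ is a rational homology sphere.
\item If $\mathcal{R}$ is $k$-nonnegative with $k<k_E$, then $M$ is flat or a rational homology sphere.
\item If $\mathcal{R}$ is $k_E$-nonnegative, then every harmonic form is parallel.
\end{enumerate}
\end{maintheorem}

For $p,q\geq1$ with $p+q=n$, set
\begin{align*}
k_p=\frac{3}{2}\,\frac{(n+2)(n+4)}{n}\,\frac{pq}{(p+2)(q+2)}.
\end{align*}

\begin{maintheorem}
\label{ThmBetti}
Suppose that $(M^n,g)$ is compact and $0<p<n$.
\begin{enumerate}
\item If $\mathcal{R}$ is $k_p$-positive, then $b_p(M)=0$.
\item If $\mathcal{R}$ is $k$-nonnegative with $k<k_p$, then $M$ is flat or $b_p(M)=0$.
\item If $\mathcal{R}$ is $k_p$-nonnegative, then every harmonic $p$-form is parallel.
\end{enumerate}
\end{maintheorem}

In \cite[Theorem C]{NPW} this is proved for $p\leq\frac{n}{2}$ with a constant $C_p\leq k_p$. The inequality is strict for $p<\frac{n}{2}$, cf. remark \ref{Comparison}. For $p=1$ better constants than $k_1$ are known: X. Li \cite{LiFour} showed that $(n+\frac{n-2}{n})$-positivity implies $\Ric>0$.

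\vspace{2mm}

The proof in \cite{NPW} starts from a Bochner formula with three terms, which involve $\mathcal{R}$, the Ricci tensor and the scalar curvature. The formula comes from a long computation with the components of a $p$-form. Its terms are then estimated separately, using Lagrange multipliers for the first and a Ricci curvature bound from \cite{LiNonneg} for the second. The result for individual Betti numbers requires further estimates on partial traces of the Ricci tensor.

We decompose the curvature tensor before any form enters. If $\lbrace S_\alpha\rbrace$ is an orthonormal eigenbasis of $\mathcal{R}$, then
\begin{align*}
R=\sum_\alpha\lambda_\alpha R_{S_\alpha},
\end{align*}
where $R_S$ is an explicit curvature tensor which depends only on $S$ and is diagonal in an eigenbasis of $S$. For a diagonal curvature tensor, the curvature term in the Bochner formula is an average of sums of sectional curvatures. For $R_S$ these sums are visibly positive, and Cauchy-Schwarz bounds them from above. Thus there is only one term to estimate. No bound on Ricci or scalar curvature is needed, and neither is Poincar\'e duality. We use only the Hodge theorem and the classical Bochner formula without proof.

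\vspace{2mm}

Several ingredients have predecessors. The comparison \eqref{WeightedSum} of a weighted sum of eigenvalues with $\sigma_k$ is the weight principle of \cite{PW,NPW}. Bounding a weight in an eigenbasis of $S$, and reading off the total weight from the round sphere, are also ideas from \cite{NPW}. That Kulkarni-Nomizu squares span the space of curvature tensors is well known, see Fiedler \cite{Fiedler}. Treating such squares one at a time is familiar from the Bochner formula for submanifolds, see Savo \cite{Savo}.

The closest recent work is by Li-Petersen \cite{LP}. They absorb the Ricci and scalar terms in the formula of \cite{NPW} into a shifted operator, and prove a vanishing theorem under a hypothesis on that operator. The coefficient $\frac{2}{n+4}$ of their shift reappears in \eqref{Curvatures}. Fu-Lu \cite{FL} extend the method of \cite{NPW} to double forms and recover Theorem \ref{ThmSphere} as a special case. Our contribution is the use of the diagonal tensors $R_S$, which bypasses the formula of \cite{NPW} and leads to the constant $k_p$.

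\vspace{2mm}

\textit{Structure.} Section \ref{SecPrelim} recalls the Bochner formula and evaluates it on diagonal curvature tensors. The decomposition of $R$ is proved in section \ref{SecDecomp}, and the resulting weights are estimated in section \ref{SecWeights}. The theorems are deduced in section \ref{SecProofs}.

\section{Preliminaries}
\label{SecPrelim}

Let $R$ be an algebraic curvature tensor on a Euclidean space $(V,g)$ of dimension $n$. Components refer to an orthonormal basis $e_1,\ldots,e_n$. Our signs are such that $\Ric_{ij}=\sum_kR_{ikjk}$ and the unit sphere has $R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$, hence $\mathcal{R}=\id$. We view symmetric $(0,2)$-tensors as self-adjoint endomorphisms, with $g(A,B)=\tr(AB)$.

We write $p$-forms as $\omega=\sum_I\omega_Ie^I$, where $I$ runs over the $p$-element subsets of $\lbrace1,\ldots,n\rbrace$ and the $e^I$ are orthonormal. With $\iota_i$ denoting the interior product with $e_i$, set
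\begin{align*}
Q(R,\omega)=\sum_{i,j}\Ric_{ij}\,g(\iota_i\omega,\iota_j\omega)-\frac{1}{2}\sum_{i,j,k,l}R_{ijkl}\,g(\iota_j\iota_i\omega,\iota_l\iota_k\omega).
\end{align*}
This expression is linear in $R$ and does not depend on the orthonormal basis. The classical Bochner formula, cf. \cite{Besse}, states that a harmonic form on a Riemannian manifold satisfies
\begin{align}
\label{Bochner}
\Delta\frac{1}{2}|\omega|^2=|\nabla\omega|^2+Q(R,\omega).
\end{align}

\begin{definition}
We call $R$ {\em diagonal} in the basis $e_1,\ldots,e_n$, with curvatures $K_{ij}=K_{ji}$, if $R_{ijkl}=K_{ij}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$.
\end{definition}

\begin{example}
\label{KN}
The Kulkarni-Nomizu product of symmetric tensors $A,B$ is the curvature tensor
\begin{align*}
(A\owedge B)_{ijkl}=A_{ik}B_{jl}+A_{jl}B_{ik}-A_{il}B_{jk}-A_{jk}B_{il}.
\end{align*}
If $Ae_i=a_ie_i$ and $Be_i=b_ie_i$ for all $i$, then $A\owedge B$ is diagonal with $K_{ij}=a_ib_j+a_jb_i$.
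\end{example}

The following fact is standard.

\begin{lemma}
\label{DiagonalLemma}
If $R$ is diagonal, then
\begin{align*}
Q(R,\omega)=\sum_I\omega_I^2\sum_{i\in I,\,j\notin I}K_{ij}.
\end{align*}
In particular, $Q(R,\omega)=p(n-p)|\omega|^2$ for the unit sphere.
\end{lemma}
\begin{proof}
The definition gives $Q(R,\omega)=\sum_{i\neq j}K_{ij}\left(|\iota_i\omega|^2-|\iota_j\iota_i\omega|^2\right)$. The bracket is the sum of $\omega_I^2$ over all $I$ with $i\in I$ and $j\notin I$.
\end{proof}

\section{A decomposition of the curvature tensor}
\label{SecDecomp}

For $S\in S_0^2(V)$ with $|S|=1$ define $h_S$ and $R_S$ by
\begin{align*}
h_S=\frac{1}{n+4}\left(2S^2-\frac{g}{n+2}\right),\qquad\frac{3}{2}R_S=h_S\owedge g-\frac{1}{2}S\owedge S.
\end{align*}
Let $\mu_1,\ldots,\mu_n$ be the eigenvalues of $S$. By example \ref{KN}, $R_S$ is diagonal in an orthonormal eigenbasis of $S$, with
\begin{align}
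\label{Curvatures}
\frac{3}{2}K_{ij}=-\mu_i\mu_j+\frac{2(\mu_i^2+\mu_j^2)}{n+4}-\frac{2}{(n+2)(n+4)}.
\end{align}

\begin{proposition}
\label{Decomposition}
If $\lbrace S_\alpha\rbrace$ is any orthonormal eigenbasis of $\mathcal{R}$, with eigenvalues $\lbrace\lambda_\alpha\rbrace$, then
\begin{align*}
R=\sum_\alpha\lambda_\alpha R_{S_\alpha}.
\end{align*}
\end{proposition}
\begin{proof}
On the space of all symmetric tensors consider the symmetric bilinear form
\begin{align*}
\sum_\alpha\lambda_\alpha\,g(S_\alpha,A)\,g(S_\alpha,B)-\sum_{i,j,k,l}R_{iklj}A_{kl}B_{ij}.
\end{align*}
It vanishes when $A$ and $B$ both lie in the hyperplane of trace-free tensors. Hence it equals $\tr(A)\,g(h,B)+\tr(B)\,g(h,A)$ for some symmetric tensor $h$. In components,
\begin{align}
\label{Spectral}
T_{ijkl}:=\sum_\alpha\lambda_\alpha(S_\alpha)_{ij}(S_\alpha)_{kl}=\frac{1}{2}\left(R_{iklj}+R_{ilkj}\right)+h_{ij}\delta_{kl}+\delta_{ij}h_{kl}.
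\end{align}
Compute $T_{iljk}-T_{ikjl}$ from both sides. By the Bianchi identity, the curvature terms add up to $\frac{1}{2}(R_{ijkl}+R_{ikjl}-R_{ijlk}-R_{iljk})=\frac{3}{2}R_{ijkl}$. Therefore
\begin{align}
\label{Gauss}
\frac{3}{2}R=h\owedge g-\frac{1}{2}\sum_\alpha\lambda_\alpha\,S_\alpha\owedge S_\alpha.
\end{align}
To find $h$, contract \eqref{Spectral} once over $k=l$ and once over $j=k$:
\begin{align}
\label{Contractions}
0=-\Ric+nh+\tr(h)g,\qquad\sum_\alpha\lambda_\alpha S_\alpha^2=\frac{1}{2}\Ric+2h.
\end{align}
Thus $2\sum_\alpha\lambda_\alpha S_\alpha^2=(n+4)h+\tr(h)g$. The trace of this equation is $\sum_\alpha\lambda_\alpha=(n+2)\tr(h)$. It follows that $h=\sum_\alpha\lambda_\alpha h_{S_\alpha}$, and \eqref{Gauss} is the claim.
\end{proof}

\section{The weights}
\label{SecWeights}

In this section $\omega$ is a $p$-form with $|\omega|=1$, where $0<p<n$, and $q=n-p$.

\begin{proposition}
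\label{Weights}
There are numbers $w_\alpha$ such that
\begin{align*}
Q(R,\omega)=\sum_\alpha\lambda_\alpha w_\alpha,\qquad\sum_\alpha w_\alpha=pq,\qquad0<w_\alpha\leq\frac{pq}{k_p}.
\end{align*}
\end{proposition}
\begin{proof}
Set $w_\alpha=Q(R_{S_\alpha},\omega)$. The first equation follows from proposition \ref{Decomposition}. The second is the same equation for the unit sphere, for which $\lbrace S_\alpha\rbrace$ is also an eigenbasis, with all eigenvalues equal to $1$.

Now fix $\alpha$ and work in an orthonormal eigenbasis of $S_\alpha$. By lemma \ref{DiagonalLemma}, $w_\alpha$ is a convex combination of the numbers $K_I=\sum_{i\in I,\,j\notin I}K_{ij}$, with $K_{ij}$ as in \eqref{Curvatures}. So it suffices to bound each $K_I$. Put
\begin{align*}
s=\sum_{i\in I}\mu_i=-\sum_{j\notin I}\mu_j,\qquad a=\sum_{i\in I}\mu_i^2,\qquad b=\sum_{j\notin I}\mu_j^2.
\end{align*}
Summing \eqref{Curvatures} and using $a+b=1$, we find
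\begin{align*}
\frac{3}{2}(n+2)(n+4)K_I&=(n+2)(n+4)s^2+2(n+2)(qa+pb)-2pq\\
&=(n+2)(n+4)s^2+2q(q+2)a+2p(p+2)b.
\end{align*}
This is positive. By Cauchy-Schwarz, $s^2\leq pa$ and $s^2\leq qb$, so $(n+4)s^2\leq(q+2)pa+(p+2)qb$. Hence the right hand side is at most
\begin{align*}
(q+2)\big((n+2)p+2q\big)a+(p+2)\big((n+2)q+2p\big)b=n(p+2)(q+2).
\end{align*}
This says $K_I\leq\frac{pq}{k_p}$.
\end{proof}

The next observation is needed only for Theorem \ref{ThmEinstein}.

\begin{proposition}
\label{EinsteinWeights}
If $R$ is Einstein, then proposition \ref{Weights} holds with $k_E$ in place of $k_p$.
\end{proposition}
\begin{proof}
By the first equation in \eqref{Contractions}, $h$ is a multiple of $g$, so $h=\sum_\alpha\lambda_\alpha\frac{g}{n(n+2)}$. Thus, for Einstein tensors, proposition \ref{Decomposition} remains true if $h_S$ is replaced by $\frac{g}{n(n+2)}$ in the definition of $R_S$. Since the unit sphere is Einstein, we may repeat the previous proof. This time
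\begin{align*}
\frac{3}{2}K_I=s^2+\frac{2pq}{n(n+2)}>0.
\end{align*}
From $ns^2=qs^2+ps^2\leq pq(a+b)=pq$ we get $\frac{3}{2}K_I\leq\frac{pq(n+4)}{n(n+2)}$, that is, $K_I\leq\frac{pq}{k_E}$.
\end{proof}

\section{Proofs of the main Theorems}
\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{ThmBetti}]
Set $\Omega=\frac{pq}{k_p}$. Proposition \ref{Weights} gives $pq\leq N\Omega$, so $k_p\leq N$. Let $1\leq k\leq k_p$ and $t=\lambda_{\floor{k}+1}$. At any point, every $p$-form $\omega$ of norm one satisfies
\begin{align}
\label{WeightedSum}
\begin{split}
Q(R,\omega)&=pq\,t+\sum_\alpha(\lambda_\alpha-t)w_\alpha\\
&\geq\Omega\Big(k_pt+\sum_{\alpha\leq\floor{k}}(\lambda_\alpha-t)\Big)=\Omega\big(\sigma_k+(k_p-k)t\big).
\end{split}
\end{align}
In all three cases we have $\sigma_k\geq0$, where we take $k=k_p$ in (a) and (c). Then $t\geq\sigma_k/k\geq0$, and so $Q(R,\cdot)\geq0$ on $p$-forms. Integrating \eqref{Bochner} shows that every harmonic $p$-form $\omega$ is parallel and satisfies $Q(R,\omega)=0$. This proves (c).

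Suppose that $b_p(M)\neq0$. By the Hodge theorem there is a nonzero harmonic $p$-form $\omega$. It is parallel, so we may assume $|\omega|=1$ everywhere. Then \eqref{WeightedSum} yields $\sigma_k=0$ and $(k_p-k)t=0$ at every point. The first equation proves (a). In case (b) we get $\sigma_k=t=0$, which forces $\lambda_1=0$. Now $\sum_\alpha\lambda_\alpha w_\alpha=0$ with $\lambda_\alpha\geq0$ and $w_\alpha>0$, so all $\lambda_\alpha$ vanish. By proposition \ref{Decomposition}, $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSphere}]
Since $(p+2)(q+2)=pq+2n+4$, the constant $k_p$ is an increasing function of $pq\geq n-1$. Thus
\begin{align*}
k_p\geq k_1=\frac{n+2}{2}\cdot\frac{n^2+3n-4}{n^2+n}.
\end{align*}
For $n\geq3$ this exceeds $\frac{n+2}{2}$, and Theorem \ref{ThmBetti} (b) applies to all $0<p<n$. For $n=2$, $\mathcal{R}$ is a multiple of the identity at each point. It is therefore $1$-nonnegative, and Theorem \ref{ThmBetti} (b) applies because $1<k_1=2$.
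\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEinstein}]
For each $0<p<n$, repeat the proof of Theorem \ref{ThmBetti} with $k_E$ in place of $k_p$, using proposition \ref{EinsteinWeights}. Harmonic forms of degree $0$ or $n$ are always parallel.
\end{proof}

\begin{remark}
\label{Comparison}
For $p\leq\frac{n}{2}$, the constant in \cite[Theorem C]{NPW} is
\begin{align*}
C_p=\frac{3}{2}\,\frac{n(n+2)pq}{n^2p-np^2-2np+2n^2+2n-4p}.
\end{align*}
Theorem \ref{ThmBetti} contains that result, because
\begin{align*}
\frac{3pq}{2}\left(\frac{1}{C_p}-\frac{1}{k_p}\right)=\frac{2(n-2p)(np+3n+4)}{n(n+2)(n+4)}\geq0.
\end{align*}
\end{remark}

\begin{remark}
If $\sigma_k\geq k\kappa$ for some $k\leq k_p$ and some real number $\kappa$, then $t\geq\kappa$ and \eqref{WeightedSum} gives $Q(R,\omega)\geq pq\,\kappa|\omega|^2$. For $p=1$ this reads $\Ric\geq(n-1)\kappa$. The choice $k=\frac{n+2}{2}$ is allowed for every $p$. It yields the two pointwise bounds from which the Betti number estimate in \cite[Theorem D]{NPW} is obtained by the analytic method of Gallot and P. Li, cf. \cite[Theorem 1.9]{PW}.
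\end{remark}

\begin{example}
For $n=4$ we have $k_2=k_E=\frac{9}{2}$. Up to scale, the eigenvalues of $\mathcal{R}$ on $\mathbb{CP}^2$ are $-1$ with multiplicity $3$ and $2$ with multiplicity $6$, cf. \cite{LiFour}. Hence $\sigma_{9/2}=0$, while $b_2=1$. So the strict inequalities in part (b) of Theorems \ref{ThmEinstein} and \ref{ThmBetti} cannot be dropped.
\end{example}

\end{document}
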